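# Equilibrium and Trade in Combinatorial Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a combinatorial exchange, privately informed buyers and sellers bid on packages of goods that may be complements. Payoffs are discontinuous and bids are multidimensional. Because a transaction needs several parties, there is usually an equilibrium in which nobody trades. Whether there is any other is a question that the existence theory for a single good does not answer.

We prove that an equilibrium with a positive probability of trade exists whenever there are gains from trade and each role in a transaction is contested. Valuations may be asymmetric, correlated, and arbitrarily complementary. Two supporting results also apply to one-sided package auctions. First, equilibrium exists for every payment rule that refunds a continuous amount from the winning bids, provided traders choose in turn among tied allocations. This covers the quadratic core-selecting rule and the threshold rule. Second, when valuations are independent and have densities, equilibria can be purified exactly, whatever the payment rule.

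## 1 Introduction

Many transactions cannot be broken into bilateral sales of a single good. A mobile operator needs licenses from several incumbents, an airline needs slots at both ends of a route, and a manufacturer needs all of its inputs. Package auctions and combinatorial exchanges serve such markets by collecting bids on bundles and choosing the allocation with the greatest reported surplus. Since Vickrey payments can produce low revenue in an auction and a deficit in an exchange, designers generally use rules under which truthful bidding is not optimal. These rules have to be evaluated in equilibrium.

The first question is whether an equilibrium exists. Bosshard, Bünz, Lubin, and Seuken (2020, Section 1.1) record that for combinatorial auctions this is known only in special settings. For exchanges the relevant question is harder, because mutual refusal to trade is typically an equilibrium. Jackson and Swinkels (2005) established equilibrium with trade in double auctions for one homogeneous good with nonincreasing marginal values. There, a transaction matches one bid with one ask. With complementarities, it can require many parties, and a trader who raises her bid on one package may displace her own bid on another.

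Our main result, Theorem 3, establishes an equilibrium with trade for any number of goods and arbitrary complementarities, under a competition condition. If the traders fall into classes with the same packages and the same highest possible values, the condition holds once every class has enough members. The required number does not depend on the distribution of valuations. When each seller owns one item and buyers want bundles of distinct goods, two members per class suffice.

The result rests on Theorem 1, which gives existence in auctions and exchanges with continuous rebates. Theorem 2 shows that, with independent valuations that have densities, these equilibria can be taken in pure strategies.

Section 2 discusses earlier work and Section 3 gives examples. Sections 4 and 5 set out the model and assumptions. Section 6 treats existence and purification, and Section 7 treats trade. Section 8 concludes. The proofs are in Appendices A–C.

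## 2 Related Literature

Three strands of work bear on our results. The first concerns trade in double auctions. The closest result is Theorem 15 of Jackson and Swinkels (2005); see also the correction in de Castro (2006). We follow their plan of perturbing the game and using competition for rare offers to keep trade from vanishing. Our argument must also find a package on which competition can be exploited without displacing the deviator's other bids. Our theorem does not contain theirs: with one good, they use a different competition hypothesis and obtain invariance to the tie-breaking rule. Reny and Perry (2006) and Fudenberg, Mobius, and Szeidl (2007) treat large markets for one good. Zachariadis and Yang (2026) study bundle trading and obtain mixed equilibria in a restricted game where traders choose vectors of offsets.

The second strand concerns discontinuous games. Simon and Zame (1990) and Jackson, Simon, Swinkels, and Zame (2002) obtain equilibria with a tie-breaking rule that is part of the solution. Jackson and Swinkels (2005) remove this dependence by showing that a bidder can approximate her favorite resolution of ties. Related conditions appear in Reny (1999), Carbonell-Nicolau and McLean (2018), and Olszewski and Siegel (2023). Theorem 1 uses this logic, together with the distributional strategies of Milgrom and Weber (1985). It applies here because averaging a bid with the true valuation resolves all ties favorably at once. Roberson (2026) uses the analogous device of mixing with a safe mechanism to create slack that survives small changes in opponents' choices.

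The third strand concerns package auctions and pure strategies. Bernheim and Whinston (1986) solve the pay-as-bid auction under complete information. Goeree and Lien (2016) and Ausubel and Baranov (2020) solve core-selecting auctions with three single-minded bidders. The pure-strategy theorems of Athey (2001), McAdams (2006), and Reny (2011) rely on monotone best replies. With a continuum of actions, independence and atomlessness alone do not permit purification (Khan, Rath, and Sun, 1999). Theorem 2 relies instead on the structure of surplus maximization.

## 3 Examples

**No trade.** A buyer needs two inputs, held by two sellers. If the buyer bids nothing and both sellers ask prohibitive prices, nobody can trade profitably. This remains true if the buyer bids her full value, so one trader's willingness to trade does not open the market.

**Vanishing trade.** A perturbation can force some trade, but the trade may disappear along with the perturbation. To see how thin equilibrium trade can be, take one buyer and one seller, with value and cost independent and uniform on $[0,1]$. Each trades at her own quote, and the operator keeps the spread. The following step equilibria are of the kind found by Leininger, Linhart, and Radner (1989).

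For $\eta\in(0,1/2)$, choose $x\in(0,\eta)$ with
$$x(1-x-\eta)=(1-\eta)(\eta-x).$$
The buyer bids $0$, $\eta$, or $1-\eta$ according as her value lies in $[0,\eta)$, $[\eta,1-x]$, or $(1-x,1]$. The seller asks $\eta$, $1-\eta$, or $1$ according as her cost lies in $[0,x)$, $[x,1-\eta]$, or $(1-\eta,1]$. Ties result in trade.

A bid of $\eta$ trades with probability $x$, and a bid of $1-\eta$ with probability $1-\eta$. The displayed equation makes type $1-x$ indifferent between them, so the buyer is best responding. The seller's problem is symmetric. Trade has probability below $2\eta$.

Here most buyers wait at one low price for a rare seller. A second buyer would outbid them. The proof of Theorem 3 shows that vanishing trade always produces an opportunity of this sort.

**Ties.** A lone buyer receives exactly one of two objects, submits bids in $[0,1]^2$, and pays her winning bid. Her values are independent and uniform. She can obtain her preferred object at any positive price, so only $(0,0)$ can be a best reply. No rule based on bids alone then serves both preference orders, and there is no equilibrium. A general existence theorem must therefore give traders some say over ties.

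## 4 Model

### 4.1 Primitives

There are $n$ traders and a finite set $Y$ of feasible allocations $y=(y_1,\dots,y_n)$, with $y_i\in\mathbb R^{d_i}$. Trader $i$ privately knows her valuation $v_i\in\mathbb R^{d_i}$, values $y$ at $v_i\cdot y_i$, and has quasilinear utility. The operator has a known cost $c(y)$. Valuations and bids lie in a compact convex set $B_i\subset\mathbb R^{d_i}$ with nonempty interior.

The leading case is *package bidding*. Coordinates correspond to packages, and $y_i$ is either a unit vector or $0$. We then write $y_i=a$ when $i$ receives package $a$, and write $v_i(a)$ and $b_i(a)$ for her value and bid, with $v_i(0)=b_i(0)=0$. A seller's values and bids are negative.

### 4.2 First (Bidding) Stage

Traders simultaneously submit bids $b_i\in B_i$. Define reported surplus, its maximum, and the optimal allocations by
$$S(b,y)=\sum_i b_i\cdot y_i-c(y),\qquad W(b)=\max_{y\in Y}S(b,y),\qquad Y(b)=\operatorname*{arg\,max}_{y\in Y}S(b,y).$$
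If $y$ is implemented, trader $i$ pays $b_i\cdot y_i-r_i(b)$, where $r_i$ is her *rebate*. Her *margin* and payoff are
$$m_i(y)=(v_i-b_i)\cdot y_i,\qquad u_i(v_i,b,y)=m_i(y)+r_i(b).$$

### 4.3 Second (Allocation) Stage

Ties are resolved by *serial choice*. Starting from $Y(b)$, the traders move in a fixed order, each retaining a nonempty subset of the remaining allocations. The first survivor in a fixed list is implemented. The procedure does not depend on the prior.

A trader chooses *sincerely* if she retains the allocations with the highest margin. Let $y^*(v,b)$ be the result of sincere choice.

### 4.4 Equilibrium

Let $F$ be the prior, with marginals $F_i$. A strategy $\sigma_i$ is a joint law of $(v_i,b_i)$ with first marginal $F_i$. It is *pure* if $b_i$ is a Borel function of $v_i$. A profile $\sigma$ induces a law $P_\sigma$ of $(v,b)$, with expectation $E_\sigma$. Write
$$\bar u_i(v_i,b)=\max_{y\in Y(b)}u_i(v_i,b,y)$$
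for the payoff of a trader who controls all ties. Call $y\in Y(b)$ *unanimous* if it attains $\bar u_i$ for every $i$.

**Definition (Tie-proof equilibrium).** A profile $\sigma$ is a *tie-proof equilibrium* if

- **(E1)** a unanimous allocation exists $P_\sigma$-almost surely, and
- **(E2)** each $\sigma_i$ maximizes $E_{\tau_i,\sigma_{-i}}[\bar u_i]$ over strategies $\tau_i$.

A unanimous allocation survives every round of sincere choice, so $y^*$ is unanimous whenever such an allocation exists. A trader who deviates at either stage receives at most $\bar u_i$. Hence a tie-proof equilibrium, followed by sincere choice, is a Bayesian–Nash equilibrium for every order of choice.

## 5 Assumptions and Strategy Spaces

**Assumption 1 (Absolutely continuous information).** $F$ has a density $f$ with respect to $\bigotimes_iF_i$.

**Assumption 2 (Continuous rebates).** Each $r_i$ is continuous.

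To illustrate Assumption 2, suppose $0\in Y$ and $c(0)=0$. Let $W_{-J}$ be the greatest reported surplus when the traders in $J$ receive nothing, and put $\Delta_i=W-W_{-i}$. The following rules qualify.

- *Share rules* set $r_i=\kappa_iW$ or $r_i=\kappa_i\Delta_i$, with $\kappa_i\in[0,1]$. They include pay-as-bid, Vickrey, and the budget-balanced rule $r_i=W/n$.
- The *threshold rule* of Parkes, Kalagnanam, and Eso (2001) projects $\Delta$ onto $\{r\ge0:\sum_ir_i\le W\}$.
- The *quadratic core-selecting rule* of Day and Cramton (2012) maximizes $\sum_ir_i$ subject to $r\ge0$ and $\sum_{i\in J}r_i\le W-W_{-J}$ for all $J$, and takes the maximizer closest to $\Delta$. The solution set of a solvable linear program is Hausdorff–Lipschitz in its right-hand side (Mangasarian and Shiau, 1987), so this rule is continuous.

Under weak convergence, each strategy set is compact, convex, and metrizable. The map $\sigma\mapsto P_\sigma=f\cdot\bigotimes_i\sigma_i$ is continuous. This is immediate for continuous $f$. The general case follows by approximating $f$ in $L^1$, with an error that is uniform in $\sigma$ because the valuation marginals are fixed.

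## 6 Equilibrium Existence

A core-selecting auction can have equilibria in which one bidder deters all others with an enormous bid. To go beyond these, call $(v_i,b_i)$ *cautious* if $b_i$ maximizes $\int\bar u_i(v_i,\cdot,b_{-i})\,\nu(db_{-i})$ for some belief $\nu$ that is at least a positive multiple of Lebesgue measure on $B_{-i}$. In a second-price auction with a common bid interval, only truthful bids are cautious.

**Theorem 1 (Existence).** *Under Assumptions 1 and 2, there is a tie-proof equilibrium in which each strategy is supported on the closure of the cautious pairs.*

The proof, in Appendix A, smooths the allocation rule and takes limits. A small step toward truthful bidding secures almost $\bar u_i$. Every trader must therefore receive $\bar u_i$ in the limit, which forces unanimity.

**Theorem 2 (Purification).** *Suppose that valuations are independent and have Lebesgue densities. Fix a tie-proof equilibrium and a finite Borel partition of each trader's valuations. There is a pure tie-proof equilibrium in which*

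1. *each trader's partition cell and bid have the same joint distribution as before, and*
2. *almost every valuation has the same expected allocation and payment as before.*

*The same holds for the Bayesian–Nash equilibria of any mechanism that selects from $Y(b)$ using bids alone and has bounded Borel payments.*

The proof, in Appendix B, rests on a dichotomy. Either a trader's expected allocation determines her bid, or there is a direction along which her valuation varies without affecting that allocation. In the second case, the variation can replace her randomization. In particular, the quadratic core-selecting auction has a pure equilibrium with the bid distributions, expected revenue, and expected welfare of the equilibrium in Theorem 1.

**Corollary 1 (Other tie-breaking rules).** *Under Assumptions 1 and 2, let $\sigma$ be a tie-proof equilibrium and let $\eta>0$. For all small $\lambda>0$, replacing every bid by $b_i+\lambda(v_i-b_i)$ gives an ex ante $\eta$-equilibrium under every Borel tie-breaking rule.*

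## 7 Equilibrium with Trade

We now consider an exchange with package bidding, $0\in Y$, and $c=0$. Each of a trader's packages is assigned to her in some feasible allocation. A *trade* is a nonzero $y\in Y$, and its *participants* are the traders with $y_i\ne0$. Let $\bar v_i(a)$ be the maximum of the support of $v_i(a)$, and put
$$V(y)=\sum_iv_i(y_i),\qquad \bar V(y)=\sum_i\bar v_i(y_i).$$

**Assumption 3 (Valuations).** There is $M$ with $1/M\le f\le M$. For every trade $y$, $V(y)\ne0$ almost surely.

The second condition holds, for example, if every $v_i(a)$ has an atomless distribution.

**Assumption 4 (Exchange rules).** Rebates are nonnegative and vanish when $W=0$. Bids lie in $B_i=\prod_a[-L,\bar v_i(a)]$, where $L>\sum_j\operatorname{ess\,sup}\max_a|v_j(a)|$.

Thus a bid of $-L$ declines a package, and no bid exceeds the highest possible value. Corollary 2 removes these bounds for share rules.

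A trade is *indecomposable* if it is not the sum of two trades with disjoint sets of participants. It is *basic* if, in addition, $\bar V(y)>0$. Let $j$ participate in a trade $z$, with $z_j=a$. A nonparticipant $i$ is a *rival* of $j$ at $z$ if giving $a$ to $i$ in place of $j$ is feasible and $\bar v_i(a)\ge\bar v_j(a)$.

**Assumption 5 (Competition).** For every basic trade $z$ and participant $j$, no basic trade includes $j$ together with all her rivals at $z$.

**Theorem 3 (Equilibrium with trade).** *Under Assumptions 1–5, suppose that some trade has $V(y)>0$ with positive probability. Then there is a tie-proof equilibrium in which trade occurs with positive probability. If valuations are independent and have Lebesgue densities, there is such an equilibrium in pure strategies.*

The proof, in Appendix C, adds a vanishing cost of misreporting and supposes that the probability $\delta$ of trade tends to zero. Each trader then faces, for each package, a lowest price offered with probability of order $\delta$. Among the packages where this price lies farthest below the highest value, one has offers concentrated at that price. A suitable deviation collects these offers at little cost, so the candidates for that package must almost always be served when it is offered. Assumption 5 makes this impossible.

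**Corollary 2 (Unrestricted bids).** *Under a share rule, the equilibrium of Theorem 3 remains an equilibrium when arbitrary real bids are allowed.*

The next result verifies Assumption 5 in goods markets.

**Proposition 1 (Classes of traders).** *Suppose packages are integer vectors of net purchases, and feasibility means that they sum to zero, or alternatively to at most zero. Divide the traders into classes whose members have the same packages and the same highest values. There is $N$, depending only on the classes' lists of packages, such that Assumption 5 holds if every class has at least $N$ members. If each seller offers one unit of one good and each buyer's packages contain at most one unit of each good, then $N=2$ suffices.*

*Proof.* Describe a trade by the number of members of each class who receive each package. These count vectors are nonnegative integer solutions of a fixed homogeneous linear system. By Gordan's lemma, all solutions are sums of finitely many generators. If a count vector is the sum of two nonzero solutions, the trade decomposes. Hence there is $h$ such that no indecomposable trade uses more than $h$ members of a class.

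Take $N=2h$. A participant and her rivals then include at least $h+1$ members of her class, which gives Assumption 5.

In the special case, an indecomposable trade consists of one buyer and one seller for each good she buys, or of a lone seller. So $h=1$. ∎

Members of a class need not have the same distribution of valuations.

## 8 Conclusion

Package auctions and exchanges with continuous rebates have exact equilibria once traders may choose among tied allocations. These equilibria can be taken to be pure when valuations are independent and have densities. When the roles in a transaction are contested, some equilibrium involves trade, however strong the complementarities.

Theorem 3 does not bound the volume of trade, nor does it show that every good is traded. We also do not know whether its conclusion holds without Assumption 5.

## Appendix A. Proofs of Theorem 1 and Corollary 1

The function $W$ is continuous and $\bar u_i$ is upper semicontinuous. Let $\ell(b,y)=W(b)-S(b,y)$. For a fixed trader $i$ and $\lambda\in(0,1]$, put $b_i^\lambda=b_i+\lambda(v_i-b_i)$ and $b^\lambda=(b_i^\lambda,b_{-i})$.

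**Lemma A.1 (Moving toward the truth).** *The continuous function*
$$\psi_i^\lambda(v_i,b)=\frac{W(b^\lambda)-W(b)}{\lambda}+r_i(b)$$
*satisfies $\psi_i^\lambda\ge\bar u_i$. There is a function $\omega$, with $\omega(\lambda)\to0$ as $\lambda\to0$, such that for all $v_i$, $b$, and $z\in Y$,*
$$u_i(v_i,b^\lambda,z)\ge\psi_i^\lambda(v_i,b)-\omega(\lambda)-\ell(b^\lambda,z)/\lambda. \tag{1}$$
*In particular, $\bar u_i(v_i,b^\lambda)\ge\bar u_i(v_i,b)-\omega(\lambda)$.*

*Proof.* With margins evaluated at $b_i$, we have $S(b^\lambda,z)=S(b,z)+\lambda m_i(z)$. Taking $z\in Y(b)$ gives $\psi_i^\lambda\ge\bar u_i$. For arbitrary $z$, the identity gives
$$\lambda m_i(z)\ge W(b^\lambda)-\ell(b^\lambda,z)-W(b).$$
Now $u_i(v_i,b^\lambda,z)=(1-\lambda)m_i(z)+r_i(b^\lambda)$. Margins are bounded and $r_i$ is uniformly continuous, so (1) follows. ∎

A *perturbation* $g$ consists of bounded upper semicontinuous functions $g_i(v_i,b_i)$ satisfying $g_i(v_i,b_i^\lambda)\ge g_i(v_i,b_i)-\omega'(\lambda)$, where $\omega'(\lambda)\to0$. A *$g$-equilibrium* satisfies (E1), and satisfies (E2) with $\bar u_i+g_i$ in place of $\bar u_i$.

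**Lemma A.2 (Limits).** *Let $g$ be a perturbation. Let $q^k(y\mid v,b)$ be Borel random allocation rules whose expected loss $\sum_yq^k(y\mid v,b)\ell(b,y)$ tends to zero uniformly. Let $\sigma^k$ be an ex ante $\eta_k$-equilibrium of the game with rule $q^k$ and payoffs $u_i+g_i$, where $\eta_k\to0$ and $\sigma^k\to\sigma$. Then $\sigma$ is a $g$-equilibrium. Under every limit point $Q$ of the laws of $(v,b,y)$, the allocation is almost surely unanimous.*

*Proof.* Pass to a subsequence converging to $Q$. Its $(v,b)$-marginal is $P_\sigma$, and $E_Q\ell=0$. Hence $y\in Y(b)$ and $u_i\le\bar u_i$ almost surely under $Q$.

Fix a strategy $\tau_i$. In game $k$, trader $i$ can draw $b_i$ according to $\tau_i$ and submit $b_i^\lambda$. By (1), this earns at least
$$E_{\tau_i,\sigma^k_{-i}}[\psi_i^\lambda]+\int g_i\,d\tau_i-\omega(\lambda)-\omega'(\lambda)-o(1).$$
Let $k\to\infty$, using continuity of $\psi_i^\lambda$ and upper semicontinuity of $u_i+g_i$. Then use $\psi_i^\lambda\ge\bar u_i$ and let $\lambda\to0$. This gives
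$$E_Q[u_i+g_i]\ge E_{\tau_i,\sigma_{-i}}[\bar u_i+g_i].$$
Taking $\tau_i=\sigma_i$ shows that $u_i=\bar u_i$ almost surely under $Q$, for every $i$. This proves unanimity and (E1). The same inequality then gives optimality of $\sigma_i$. ∎

**Lemma A.3 (Perturbed equilibria).** *Every perturbation $g$ has a $g$-equilibrium. If $\sigma^k$ is an $\varepsilon_kg$-equilibrium, $\varepsilon_k\downarrow0$, and $\sigma^k\to\sigma$, then $\sigma$ is tie-proof, and every limit law of $(v,b,y^*)$ selects unanimous allocations.*

*Proof.* Let $q^k(y\mid b)$ be proportional to $e^{kS(b,y)}$. Then $q^k\le e^{-k\ell}$, so the expected loss is at most $|Y|/k$.

Trader $i$'s expected payoff is affine in $\sigma_i$. It is the sum of a continuous function of the profile and an upper semicontinuous function of $\sigma_i$ alone. The best-reply correspondence therefore has nonempty convex values and a closed graph. Such a correspondence on a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point (Fan, 1952; Glicksberg, 1952). Apply Lemma A.2 to a convergent subsequence of fixed points.

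For the second assertion, $\sigma^k$ is an $O(\varepsilon_k)$-equilibrium of the unperturbed game with rule $y^*$. Apply Lemma A.2 with the zero perturbation. ∎

*Proof of Theorem 1.* Let $g_i(v_i,b_i)$ be the average of $\bar u_i(v_i,b_i,\cdot)$ under the uniform distribution on $B_{-i}$. Fatou's lemma and Lemma A.1 show that $g$ is a perturbation.

In an $\varepsilon g$-equilibrium, almost every bid is optimal given the trader's valuation, since otherwise a measurable selection of improvements would raise her ex ante payoff. The bid thus maximizes $\bar u_i$ against her conditional belief plus $\varepsilon$ times the uniform distribution, so the pair is cautious. Let $\varepsilon\downarrow0$ along a convergent subsequence and apply Lemma A.3. A closed set of full measure keeps full measure in the limit. ∎

*Proof of Corollary 1.* When all traders move toward the truth, reported surplus becomes $S(b,y)+\lambda\sum_im_i(y)$. For fixed $(v,b)$ and small $\lambda$, its maximizers are the elements of $Y(b)$ with the greatest total margin. Almost surely these are the unanimous allocations. By dominated convergence, payoffs tend to $E_\sigma\bar u_i$, even under the least favorable tie-breaking.

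The modified strategies converge to $\sigma$. By compactness, $\max_{\tau_i}E_{\tau_i,\sigma_{-i}}\bar u_i$ is upper semicontinuous in $\sigma_{-i}$. By (E2), the limit superior of the best deviation payoff is therefore at most $E_\sigma\bar u_i$. ∎

## Appendix B. Proof of Theorem 2

Let $A\subset\mathbb R^d$ be finite, let $(w_a)_{a\in A}$ be a bounded random vector, and put
$$\Phi(b)=E\max_{a\in A}(b\cdot a+w_a).$$

**Lemma B.1 (Recovering the bid).** *There are countably many hyperplanes such that every $x$ outside their union is a subgradient of $\Phi$ at no more than one point.*

*Proof.* Finitely many proper subspaces $\Lambda$ are spanned by differences of elements of $A$. For each, fix a nonzero vector $e_\Lambda\perp\Lambda$.

Suppose $x\in\partial\Phi(b')\cap\partial\Phi(b'')$ with $b'\ne b''$, and let $b$ be the midpoint. Then $\Phi$ is affine on the segment. Write $\varphi(b,w)=\max_a(b\cdot a+w_a)$. The continuous function $\varphi(b',w)+\varphi(b'',w)-2\varphi(b,w)$ is nonnegative and has mean zero, so it vanishes on the compact support $\Omega$ of $w$.

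For $w\in\Omega$, every maximizer at $(b,w)$ is consequently a maximizer at both endpoints. Any two therefore differ by a vector orthogonal to $b'-b''$. Let $\Lambda$ be spanned by all differences of elements of $A$ that are orthogonal to $b'-b''$, and let $e=e_\Lambda$. Then $e\cdot a$ has a common value $h(w)$ over the maximizers at $(b,w)$.

For all $\tilde b$ near $b$ and all $w\in\Omega$, every maximizer at $(\tilde b,w)$ also has $e\cdot a=h(w)$. Otherwise there are $b^k\to b$, $w^k\to w\in\Omega$, and fixed $a,a'$ with $e\cdot a\ne e\cdot a'$, such that $a$ maximizes at $(b^k,w^k)$ and $a'$ at $(b,w^k)$. Both would maximize at $(b,w)$, a contradiction.

Thus the two-sided directional derivative $\partial_e\Phi$ exists and is constant near $b$. It follows that $e\cdot x=\partial_e\Phi(\tilde b)$ for some rational $\tilde b$. There are only countably many such equations. ∎

**Lemma B.2 (Replacing randomization).** *Let $(v,b)$ be random, with $v$ having a Lebesgue density. Let $U$ be a finite convex function on $\mathbb R^d$, and suppose $x:=\nabla U(v)\in\partial\Phi(b)$ almost surely. Then there is a Borel map $s$ such that $(x,s(v))$ has the law of $(x,b)$.*

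*Proof.* Partition the values of $x$ into the complement of the hyperplanes in Lemma B.1 and countably many Borel sets, each contained in one hyperplane. Conditioning on a piece of positive probability leaves $v$ with a density, so we may treat the pieces separately. On the first piece, $x$ determines $b$, and there is nothing to prove.

On any other piece, $e\cdot x=\alpha$ for fixed $e\ne0$ and $\alpha$. Suppose $v$ and $v'=v+te$ are differentiability points with $e\cdot\nabla U=\alpha$ at both. Convexity gives
$$U(v')=U(v)+t\alpha=U(v)+\nabla U(v)\cdot(v'-v).$$
So $\nabla U(v)$ is a subgradient at $v'$, and the two gradients agree. Hence $x$ is almost surely a function of the component $v_\perp$ of $v$ orthogonal to $e$.

Given $v_\perp$, the variable $e\cdot v$ has a density. Evaluating its conditional distribution function at $e\cdot v$ produces a uniform variable $\xi(v)$ independent of $v_\perp$, and hence of $x$. Choose a Borel map $\chi$ such that $\chi(x,\cdot)$ carries the uniform law to the conditional law of $b$ given $x$. Set $s(v)=\chi(\nabla U(v),\xi(v))$. ∎

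*Proof of Theorem 2.* Taking expectations over opponents' equilibrium bids, define on all of $\mathbb R^{d_i}$
$$U_i(v_i)=\sup_{b_i\in B_i}E\,\bar u_i(v_i,b_i,b_{-i}),\qquad \Phi_i(b_i)=E\,W(b_i,b_{-i}).$$
The function $U_i$ is finite and convex. The function $\Phi_i$ has the form above, with $A=\{y_i:y\in Y\}$.

Let $x_i=E[y_i^*\mid v_i,b_i]$. Since $y^*\in Y(b)$, we have $x_i\in\partial\Phi_i(b_i)$. The affine function
$$v'\mapsto(v'-b_i)\cdot x_i+E[r_i\mid b_i]$$
lies below $U_i$. By (E1) and (E2), it equals $U_i$ at $v_i$ almost surely. Convex functions are differentiable almost everywhere, so $x_i=\nabla U_i(v_i)$.

Apply Lemma B.2 on each partition cell to obtain a pure strategy $s_i$. This gives conclusion 1. Bid distributions, and hence the functions $U_i$, are unchanged.

To verify equilibrium, couple the old and new strategies along their common law of $(x_i,b_i)$, independently across traders. This gives valuations $v_i'$ with law $F_i$ such that $b_i=s_i(v_i')$ and $\nabla U_i(v_i')=x_i$. With $y=y^*(v,b)$,
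$$E[u_i(v_i',b,y)\mid v_i,v_i',b_i]=U_i(v_i)+(v_i'-v_i)\cdot x_i=U_i(v_i').$$
The last equality holds because $x_i$ is a subgradient at both points. On the other hand, $u_i(v_i',b,y)\le\bar u_i(v_i',b)$, whose conditional expectation is at most $U_i(v_i')$. Both inequalities must therefore be equalities. So $y$ is unanimous at $(v',b)$, and $b_i$ is optimal for $v_i'$.

The pure profile is thus tie-proof. Its interim payoffs are $U_i$ and its interim allocations are $\nabla U_i$, which gives conclusion 2.

For the final assertion, let $x_i(b_i)\in\partial\Phi_i(b_i)$ and $t_i(b_i)$ be the expected allocation and payment, and put $U_i(v_i)=\sup_{b_i}[v_i\cdot x_i(b_i)-t_i(b_i)]$. At a differentiability point, $b_i$ is optimal exactly when
$$x_i(b_i)=\nabla U_i(v_i)\quad\text{and}\quad t_i(b_i)=U_i^*(\nabla U_i(v_i)),$$
where $U_i^*$ is the convex conjugate. These conditions involve only the pair $(\nabla U_i(v_i),b_i)$, whose law Lemma B.2 preserves. ∎

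## Appendix C. Proofs of Theorem 3 and Corollary 2

Take the perturbation $g_i=-|v_i-b_i|^2$. By Lemma A.3, there are $\varepsilon_kg$-equilibria $\sigma^k$, with $\varepsilon_k\downarrow0$, converging to a tie-proof equilibrium $\sigma$. We suppose that trade has probability zero under $\sigma$ and derive a contradiction.

Write $P_k$ and $E_k$ for probability and expectation under $\sigma^k$, and write $S(y)$ for $S(b,y)$. If events $G$ and $H$ concern disjoint sets of traders, Assumption 3 gives
$$M^{-3}P_k(G)P_k(H)\le P_k(G\cap H)\le M^3P_k(G)P_k(H). \tag{2}$$
A deviation by trader $i$ leaves the law of $(v,b_{-i})$ unchanged. Constants $C$ below do not depend on $k$ or $t$. The symbols $O$ and $o$ refer to $k\to\infty$ with $t$ fixed.

### Step 1: the scale of trade

Call a trade *viable* if $S(y)>0$, or if $S(y)=0$ and $V(y)>0$. Let $D$ be the event that a viable trade exists, and put $\delta_k=P_k(D)$. Call an event *negligible* if its $P_k$-probability is $o(\delta_k)$.

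**Lemma C.1.** *We have $\delta_k\to0$ and $\varepsilon_k=O(\delta_k)$. Outside a negligible event, $y^*$ is zero or basic.*

*Proof.* A unanimous allocation maximizes $\sum_im_i=V-S$ over $Y(b)$, so it maximizes $(S,V)$ lexicographically over $Y$. By Assumption 3, it is almost surely nonzero exactly on $D$. Thus $P_\sigma(D)=0$, and the limit laws in Lemma A.3 give probability zero to trade. Hence $\delta_k\to0$.

Payoffs $u_i$ vanish off $D$, and truthful bidding earns at least zero. Therefore
$$\varepsilon_kE_k|v_i-b_i|^2\le E_ku_i\le C\delta_k. \tag{3}$$
Truthful bidding by everyone would produce trade, so $E_\sigma|v_i-b_i|^2>0$ for some $i$. This gives $\varepsilon_k=O(\delta_k)$. In particular, $\delta_k>0$ for large $k$.

A viable trade has $\bar V>0$, because bids and values are at most $\bar v$. If $y^*=y'+y''$ is a decomposition, lexicographic optimality makes both parts viable almost surely. These two events concern disjoint sets of traders, and each has probability at most $\delta_k$. By (2), $y^*$ is decomposable with probability $O(\delta_k^2)$. ∎

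### Step 2: favorable offers are rare

Write $S_{-i}(y)=\sum_{j\ne i}b_j(y_j)$. The price at which the other traders offer package $a$ to $i$ is
$$\theta_i(a)=-\max\{S_{-i}(y):y\in Y,\ y_i=a\}.$$
It depends only on $b_{-i}$, and
$$W=\max\Big\{W_{-i},\ \max_a\,[b_i(a)-\theta_i(a)]\Big\}.$$

**Lemma C.2.** *For each $t>0$, $P_k(\theta_i(a)\le\bar v_i(a)-t)=O(\delta_k)$.*

*Proof.* It suffices to consider small $t$. Let the types with $v_i(a)>\bar v_i(a)-t/2$ bid $\bar v_i(a)-t$ on $a$ and $-L$ on everything else. Let the remaining types bid truthfully.

Then $\bar u_i\ge0$ always. The first group has a fixed positive probability, and it has $\bar u_i\ge t/2$ on the event
$$G=\{W_{-i}=0,\ \theta_i(a)\le\bar v_i(a)-t\}.$$
The misreporting cost is $O(\varepsilon_k)=O(\delta_k)$. The deviation is unprofitable, so (2) and (3) give $P_k(G)=O(\delta_k)$. Finally, $\{W_{-i}>0\}\subset D$. ∎

### Step 3: reported surplus vanishes

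Let $\beta_i(a)$ be the maximum of the support of $b_i(a)$ under $\sigma_i$. Since $P_\sigma(D)=0$, we have $\sum_i\beta_i(y_i)\le0$ for every $y$, where $\beta_i(0)=0$. Weak convergence gives $P_k(b_i(a)\ge\beta_i(a)+t)\to0$. By (2) and Lemma C.2, the event
$$X_t=\{b_i(a)\ge\beta_i(a)+t\text{ and }\theta_i(a)\le\bar v_i(a)-t\text{ for some }i,a\}$$
is negligible for every $t>0$.

**Lemma C.3.** *For each $t>0$, $\{W>t\}$ is negligible. Moreover, $E_kr_i=o(\delta_k)$.*

*Proof.* If $W>nt$, some participant $i$ in an optimal trade, receiving $a$, has $b_i(a)>\beta_i(a)+t$. For her, $\theta_i(a)=b_i(a)-W\le\bar v_i(a)-t$. So $\{W>nt\}\subset X_t$.

Rebates vanish off $D$. By compactness and Assumptions 2 and 4, they are uniformly small when $W$ is small. This gives the second assertion. ∎

### Step 4: limiting prices

Define
$$p_i(a)=\sup\{p\le\bar v_i(a):\{\theta_i(a)\le p\}\text{ is negligible}\}.$$

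**Lemma C.4.** *We have $\beta_i(a)\le p_i(a)$. For each $t>0$, outside a negligible event, a trader $i$ who receives $a$ either has margin at most $t$, or satisfies*
$$\theta_i(a)\le p_i(a)+t\quad\text{and}\quad m_i(y^*)\le v_i(a)-p_i(a)+t.$$

*Proof.* Let $p<p'<\beta_i(a)$. The probability that $b_i(a)>p'$ is bounded away from zero for large $k$. Together with $\theta_i(a)\le p$, that event implies $W>p'-p$. By (2) and Lemma C.3, $\{\theta_i(a)\le p\}$ is negligible. This proves the first assertion.

A trader who receives $a$ has $b_i(a)\ge\theta_i(a)$. If her margin exceeds $t$, then $\theta_i(a)<\bar v_i(a)-t$. Off $X_t$, it follows that $\theta_i(a)\le b_i(a)<p_i(a)+t$. Outside a further negligible event, $b_i(a)\ge\theta_i(a)>p_i(a)-t$, which bounds the margin. ∎

### Step 5: offers concentrate at an extreme price

Let $\mu=\max_{i,a}[\bar v_i(a)-p_i(a)]$, and call $(i,a)$ *extreme* if it attains the maximum. Put
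$$\gamma_t(i,a)=\limsup_k\frac{P_k(\theta_i(a)\le p_i(a)+t)}{\delta_k}.$$

**Lemma C.5.** *We have $\mu>0$, and some extreme pair satisfies $\inf_{t>0}\gamma_t(i,a)>0$.*

*Proof.* Let $s_0$ be the smallest positive value of $\bar V$ on $Y$. On $D\cap\{W\le s_0/2\}$, some participant in $y^*$ has $\theta_i(a)\le b_i(a)\le\bar v_i(a)-s_0/(2n)$. If $\mu=0$, these events are negligible. Then $D$ is negligible by Lemma C.3, which is impossible.

Now suppose that $\gamma_t\to0$ as $t\to0$ for every extreme pair. Choose $\mu'\in[0,\mu)$ that bounds $\bar v-p$ on all nonextreme pairs, and set $s=(\mu-\mu')/4$. Fix an extreme pair $(i,a)$ and write $p=p_i(a)$. On the event
$$Z=\{v_i(a)>\bar v_i(a)-s,\ b_i(a)\le p+s\},$$
let trader $i$ raise $b_i(a)$ to $p+s$, changing nothing else. The bid moves toward her value, so the misreporting cost does not rise. Her new margin on $a$ exceeds $\mu'+2s$. Since $\beta_i(a)\le p$, $P_k(Z)$ has a positive limit.

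For $t\le s$, let $J_t$ be the event that $\theta_j(a')\le p_j(a')+t$ for some extreme pair $(j,a')$. By Lemma C.4, outside $J_t$ and a negligible event, her original margin is at most $\mu'+s$. There the deviation does not reduce her best margin over optimal allocations: either some optimal allocation now gives her $a$, or the original allocation remains optimal with an unchanged margin.

If, in addition, $Z$ occurs, $\theta_i(a)\le p+s/2$, and originally $W\le s/2$, then some optimal allocation does give her $a$. Her margin rises by at least $s$. She loses at most $E_kr_i=o(\delta_k)$ in rebates. Her total gain is therefore at least
$$s\,P_k\big(Z\cap\{\theta_i(a)\le p+s/2\}\big)-C\,P_k(J_t)-o(\delta_k).$$

Divide by $\delta_k$. By (2) and the definition of $p$, the first term has a positive limit superior that does not depend on $t$. By supposition, $\limsup_kP_k(J_t)/\delta_k\to0$ as $t\to0$. The deviation is thus profitable for some $k$, a contradiction. ∎

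### Step 6: a trader with a favorable offer is served

Put $x_i(a)=(v_i(a)-p_i(a))^+$ and $x_i(0)=0$, and define
$$R_i^t=\max\big(\{0\}\cup\{x_i(a):\theta_i(a)\le p_i(a)+t\}\big).$$
This variable depends only on $(v_i,b_{-i})$.

**Lemma C.6.** *For all small $t>0$,*
$$E_k\big[R_i^t\,\mathbf 1\{y_i^*=0\}\big]\le C\sqrt t\,\delta_k+o(\delta_k).$$

*Proof.* Lemmas C.3 and C.4 give
$$E_ku_i\le E_k\big[R_i^t\,\mathbf 1\{y_i^*\ne0\}\big]+t\delta_k+o(\delta_k). \tag{4}$$

Let $t_0$ be half the smallest positive value of $\bar v_j(a)-p_j(a)$, and take $t\le\min(t_0,1)$. If $R_i^t>0$, then $\theta_i(a)\le\bar v_i(a)-t_0$ for some $a$. By Lemma C.2, $P_k(R_i^t>0)\le C\delta_k$.

Set $\lambda=\sqrt t$ and consider the bid
$$b_i'(a)=v_i(a)-(1-\lambda)x_i(a).$$
It lies between $\min\{v_i(a),p_i(a)\}$ and $v_i(a)$, so it is admissible, and all its margins are nonnegative.

Under $\sigma_i$ we have $b_i\le\beta_i\le p_i$ in every coordinate, and hence $|v_i-b_i'|\le|v_i-b_i|$. Since $\sigma_i^k\to\sigma_i$, the deviation raises the expected misreporting cost by at most $o(\varepsilon_k)=o(\delta_k)$.

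Outside a negligible event concerning $b_{-i}$, we have $W_{-i}\le t$ and $\theta_i(a)>p_i(a)-t$ for all $a$. Because $b_i'(a)\le p_i(a)+\lambda x_i(a)$, every allocation $y$ then has reported surplus at most $\lambda x_i(y_i)+t$ after the deviation. If $R_i^t>0$, the package attaining $R_i^t$ is part of an allocation with surplus at least $\lambda R_i^t-t$. Every optimal allocation then has
$$x_i(y_i)\ge R_i^t-2\sqrt t,$$
and gives a margin of at least $R_i^t-C\sqrt t$.

The deviation therefore earns at least $E_kR_i^t-C\sqrt t\,\delta_k-o(\delta_k)$ before misreporting costs. Since it is unprofitable, comparison with (4) proves the lemma. ∎

### Step 7: competition, and the theorem

Take an extreme pair $(j,a)$ with $\gamma=\inf_t\gamma_t(j,a)>0$, and write $p=p_j(a)$.

Suppose $\theta_j(a)\le p+t/n$ and $W\le t/n$. Split an allocation attaining $\theta_j(a)$ into indecomposable trades. There are at most $n-1$ parts that exclude $j$, and each has reported surplus at most $W$. So the part $z$ that contains $j$ satisfies $-S_{-j}(z)\le p+t$.

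Since $Y$ is finite and these events shrink as $t$ decreases, there is a single indecomposable $z$ with $z_j=a$ such that
$$H_t=\{-S_{-j}(z)\le p+t\}\quad\text{satisfies}\quad\limsup_k\frac{P_k(H_t)}{\delta_k}\ge\frac{\gamma}{|Y|}\quad\text{for every }t>0. \tag{5}$$
Because $H_t$ is nonempty, $\bar V(z)\ge\bar v_j(a)-p-t=\mu-t$ for every $t>0$. Thus $z$ is basic.

Let $K$ consist of $j$ and her rivals at $z$. On $H_t$, every $i\in K$ has $\theta_i(a)\le p+t$. By (5), $p_i(a)\le p$. Conversely, the definition of $\mu$ gives
$$p_i(a)\ge\bar v_i(a)-\mu\ge\bar v_j(a)-\mu=p.$$
Hence $p_i(a)=p$ for all $i\in K$.

The event $T=\{v_i(a)>p+\mu/2\text{ for all }i\in K\}$ has a fixed probability $\pi>0$. It concerns only traders in $K$, whereas $H_t$ concerns only traders outside $K$. On $T\cap H_t$, every $i\in K$ has $R_i^t\ge\mu/2$.

By Lemma C.1 and Assumption 5, some member of $K$ receives nothing, except on a negligible event. Using (2) and (5),
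$$\limsup_k\frac1{\delta_k}\sum_{i\in K}E_k\big[R_i^t\,\mathbf 1\{y_i^*=0\}\big]\ge\frac{\mu\pi\gamma}{2M^3|Y|}>0$$
for every $t>0$. For small $t$, this contradicts Lemma C.6.

Therefore trade has positive probability under $\sigma$. Theorem 2 preserves the probability that each trader receives each package, which gives the assertion about pure strategies. This proves Theorem 3. ∎

*Proof of Corollary 2.* Under a share rule, $r_i$ equals $\kappa_iW$ plus a function of $b_{-i}$. Given any real bid $b_i$, let $b_i'$ be its coordinatewise minimum with $v_i$. Let $y\in Y(b)$ attain $\bar u_i(v_i,b)$, with margin $m$.

If $m\ge0$, then $y$ remains optimal under $b_i'$, with the same payoff. If $m<0$, then $W$ falls by at most $|m|$ and all margins become nonnegative. Since $\kappa_i\le1$, $\bar u_i$ does not fall in either case.

Against opponents' bids in $B_{-i}$, a package with a bid of $-L$ or less is never awarded. Such bids can therefore be raised to $-L$ without effect. Every unrestricted deviation is thus matched by one in $B_i$. ∎
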